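\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Seq}{\mathbb S}
\newcommand{\FF}{\mathcal F}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{\sffamily On a separable Banach space, Borel criteria for maximal
monotonicity and Borel formulas for maximal extensions exist exactly when
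the space is reflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The maximally monotone operators on a separable Banach space form a Borel
set, or even an analytic set, if and only if the space is reflexive.
Reflexivity is also necessary and sufficient for the existence of a Borel
formula that assigns a maximally monotone extension to each monotone
operator. In this sense a problem of Fitzpatrick, solved by Bauschke and Wang
in reflexive spaces, has a negative answer in every other separable space.
For linear relations the dividing line is different: maximality is a Borel
property on quasi-reflexive spaces and is complete coanalytic on all others.
Thus the theorems of Minty and of Br\'ezis and Browder, which extend to all
Banach spaces for operators of type (D), have no such extension for
maximality itself.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
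Primary 47H05, 47A06; Secondary 03E15, 46B10, 47N10

\noindent{\bfseries Keywords:}
Br\'ezis-Browder theorem, coanalytic set, Fitzpatrick function, linear
relation, maximally monotone extension, maximally monotone operator, Minty's
theorem, quasi-reflexive space, reflexive space.

\section{Introduction}

Let $X$ be a real Banach space, with dual $X^*$ and pairing
$\scal{\cdot}{\cdot}$. We norm $Z=X\times X^*$ by
$\|(x,x^*)\|^2=\|x\|^2+\|x^*\|^2$, and we identify a set-valued operator from
$X$ to $X^*$ with its graph in $Z$. For $z=(x,x^*)$ and $z'=(y,y^*)$, put
\[
q(z)=\scal{x}{x^*},\qquad z\cdot z'=\scal{x}{y^*}+\scal{y}{x^*},\qquad
\rho(z)=\tfrac12\|z\|^2+q(z)\ge0 .
\]
Then $q(z-z')=q(z)-z\cdot z'+q(z')$. A point $z$ is \emph{monotonically
related} to $A\subseteq Z$ if $q(z-z')\geq0$ for all $z'\in A$. The operator
$A$ is \emph{monotone} if each of its points is monotonically related to it,
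and \emph{maximally monotone} if, in addition, no other point is. A
\emph{linear relation} is a linear subspace of $Z$; it is \emph{skew} if $q$
vanishes on it.

In a reflexive space, maximality can be both tested and achieved explicitly.
By the theorem of Minty \cite{Minty} and Rockafellar \cite{Rock}, in the form
given by Simons \cite{Si}, a monotone operator $A$ is maximal if and only if
\begin{equation}\label{e:minty}
\min_{z\in A}\rho(z-d)=0,\quad\forall d\in Z.
\end{equation}
By the theorem of Br\'ezis and Browder \cite{BrBr}, a closed monotone linear
relation is maximal if and only if its adjoint is monotone. Finally, Bauschke
and Wang \cite{BW} found a formula for a maximally monotone extension of an
arbitrary monotone operator.

Much work has gone into carrying these tools to nonreflexive spaces; see the
survey \cite{BY}. Bauschke, Borwein, Wang and Yao \cite{BBWY1} proved that a
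maximally monotone linear relation has a monotone adjoint exactly when it is
of Gossez's type (D) \cite{Go71}, and that types (D), (NI) and (FP) agree for
such relations. They later removed linearity from the second statement
\cite{BBWY2} (see \cite{MAS} for (D) and (NI)), and showed that a closed
monotone linear relation with monotone adjoint is automatically maximal
\cite{BBWY3}. Likewise \eqref{e:minty}, with an infimum in place of the
minimum, singles out the maximally monotone operators of type (D) among the
closed monotone operators \cite{MAS,SiD}. All these criteria detect type (D)
rather than maximality. The difference matters: there are maximally monotone
operators not of type (D) \cite{Go72,BuSv,BBWY4}, and Yang \cite{Yang} and
Bo\c{t} \cite{Bot} recently showed that Rockafellar's sum theorem fails
outside reflexive spaces.

This leaves two basic questions. The first is the one behind the work just
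described: \emph{is there a criterion of the Minty or Br\'ezis-Browder kind
for maximality itself?} The second is a problem of Fitzpatrick
\cite[Section~5]{Fitz}, which \cite{BW} settles in the reflexive case:
\emph{given a monotone operator, can one write down a convex function that
represents a maximally monotone extension of it?}

To prove a negative answer, one must say what a criterion or a formula is. We
use the standard framework of descriptive set theory \cite{Kechris}.

\begin{definition}\label{d:F}
Let $X$ be separable. Let $\tau$ be the weakest topology on $Z$ that makes
$(x,x^*)\mapsto x$ norm continuous, $(x,x^*)\mapsto x^*$ weak$^*$ continuous,
and $(x,x^*)\mapsto\|x^*\|$ continuous. Let $\FF$ be the set of nonempty
$\tau$-closed subsets of $Z$, with the \emph{Effros Borel structure}, which
is generated by the sets $\{F\mid F\cap U\ne\varnothing\}$ with $U$ open. We
write
\begin{enumerate}
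\item $\Mon$ for the set of monotone members of $\FF$;
\item $\Max$ for the set of maximally monotone operators;
\item $\Lin$ for the set of maximally monotone linear relations.
\end{enumerate}
\end{definition}

The topology $\tau$ is Polish and $\Max\subseteq\FF$ (Lemma~\ref{l:polish}).
If $X^*$ is separable, then $\tau$ is the norm topology after a renorming of
$X$ \cite[Chapter~II]{DGZ}, so our results also hold for the usual Effros
space of norm closed subsets of $Z$.

Whatever is computed from a dense sequence of points of an operator by
countably many continuous operations, limits, suprema and infima is Borel. A
condition that also asks for the \emph{existence} of an auxiliary object in a
Polish space, such as a sequence of approximate solutions or a renorming, is
analytic. Theorem~\ref{t:main} shows that in a separable nonreflexive space no
analytic condition characterizes maximality, and no Borel formula solves
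Fitzpatrick's problem. Theorem~\ref{t:lin} shows that for linear relations a
Borel criterion exists precisely when $X$ is \emph{quasi-reflexive}, that is,
when $\dim X^{**}/X<\infty$.

We need some notation for trees. Let $\NN=\{1,2,\dots\}$ and let $\Seq$ be
the set of finite sequences in $\NN$, including $\varnothing$. We write $|s|$
for the length of $s$, and $r\preceq s$ if $r$ is an initial segment of $s$.
The \emph{children} of $r$ are the sequences $r\cat n$, and $s^-$ is the
parent of $s\ne\varnothing$. A \emph{tree} is a nonempty set
$T\subseteq\Seq$ closed under initial segments; the trees form a closed
subset of $2^{\Seq}$. A \emph{branch} of $T$ is a sequence $\beta\in\NN^\NN$
all of whose initial segments $\beta|k$ lie in $T$. A tree with no branch is
\emph{well-founded}. A coanalytic set is \emph{complete} if every coanalytic
subset of a Polish space is its preimage under a Borel map. The polar of a
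cone $C\subseteq X$ is
$C^\circ=\{x^*\mid \scal{x}{x^*}\le0,\ \forall x\in C\}$.

Section~\ref{s:aux} lists the results we quote and builds the vectors and
operators used later. The two theorems are proved in Section~\ref{s:main}.

\section{Auxiliary results}\label{s:aux}

\begin{fact}[Minty, Rockafellar, Simons]\label{f:minty}
\emph{(See \cite[Theorem~10.6]{Si}.)}
If $X$ is reflexive and $A$ is maximally monotone, then \eqref{e:minty} holds.
\end{fact}

\begin{fact}[Bauschke and Wang]\label{f:BW}
\emph{(See \cite{BW}.)}
Let $X$ be reflexive and let $F\subseteq Z$ be nonempty and monotone. Put
\begin{gather*}
\varphi_F(z)=\sup_{z'\in F}\big(z\cdot z'-q(z')\big),\qquad
\psi_F(z)=\sup_{z'\in Z}\big(z\cdot z'-\varphi_F(z')\big),\\
R_F(z)=\inf_{z'\in Z}\Big(\tfrac12\varphi_F(z+z')+\tfrac12\psi_F(z-z')
+\tfrac12\|z'\|^2\Big).
\end{gather*}
These functions are proper, lower semicontinuous and convex, $R_F\ge q$, and
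$\{z\mid R_F(z)=q(z)\}$ is a maximally monotone extension of $F$.
\end{fact}

\begin{fact}[Petunin]\label{f:pet}
\emph{(See \cite{Pet} or \cite[Theorem~2.10]{Os1}.)}
Let $E$ be a quasi-reflexive Banach space and let $V\subseteq E^*$ be a
subspace that separates the points of $E$. Then there is $c>0$ with
$\sup\{|f(e)|\mid f\in V,\ \|f\|\le1\}\ge c\|e\|$ for all $e\in E$.
\end{fact}

\begin{fact}\label{f:dst}
\emph{(See \cite[12.6, 12.13, 14.7, 14.11, 18.18, 27.1 and 35.A]{Kechris}.)}
\begin{enumerate}
\item\label{f:sel} The nonempty closed subsets of a Polish space form a
standard Borel space in the Effros structure, and there are Borel maps
$\pi_k$ such that $(\pi_k(F))_{k\in\NN}$ is a dense sequence in $F$. In
particular, membership and inclusion are Borel relations.
\item\label{f:sep} \emph{(Lusin, Souslin)} Disjoint analytic sets can be
separated by a Borel set. A set that is analytic and coanalytic is Borel.
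\item\label{f:AK} \emph{(Arsenin, Kunugui)} Let $\Omega$ be standard Borel,
let $P$ be Polish, and let $S\subseteq\Omega\times P$ be Borel with
$\sigma$-compact sections. Then the projection of $S$ to $\Omega$ is Borel,
and on it there is a Borel map with graph contained in $S$.
\item\label{f:WF} The set of well-founded trees is complete coanalytic, hence
not analytic. There are two disjoint coanalytic sets that no Borel set
separates.
\end{enumerate}
\end{fact}

If $X$ is separable and reflexive, then $Z$ has a weakly continuous injection
into $\RR^\NN$, and it maps weakly closed sets to $\sigma$-compact sets. So in
that case Fact~\ref{f:dst}\ref{f:AK} applies to Borel subsets of
$\Omega\times Z$ with weakly closed sections.

\begin{lemma}\label{l:polish}
Let $X$ be separable. Then $\tau$ is Polish, the vector operations on $Z$ are
Borel, and $(z,z')\mapsto q(z-z')$ is $\tau$-continuous. Moreover,
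$\Max\subseteq\FF$, the set $\Mon$ is Borel, and $\Max$ and $\Lin$ are
coanalytic.
\end{lemma}

\begin{proof}
Let $(d_k)$ be dense in the unit ball of $X$. The map
$(x,x^*)\mapsto(x,(\scal{d_k}{x^*})_k,\|x^*\|)$ embeds $(Z,\tau)$ in
$X\times\RR^\NN\times\RR$. The triples $(x,(\scal{d_k}{x^*})_k,t)$ with
$\|x^*\|\le t$ form a closed set, by weak$^*$ compactness. Inside it, the
image is given by the $G_\delta$ condition $\sup_k|\scal{d_k}{x^*}|\ge t$.
Hence $\tau$ is Polish. Its Borel sets are generated by the linear maps
$z\mapsto x$ and $z\mapsto\scal{d_k}{x^*}$, so the vector operations are
Borel.

The function $q(z-z')$ is continuous along bounded
norm$\times$weak$^*$ convergent sequences, and so it is $\tau$-continuous. It
follows that a maximally monotone operator contains the limits of such
sequences of its points, and belongs to $\FF$. Monotonicity of $F$ can be
tested on the points $\pi_k(F)$, so $\Mon$ is Borel. A set $F\in\Mon$ is
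maximal if and only if every $z$ with $q(z-\pi_k(F))\ge0$ for all $k$ lies in
$F$. This is a coanalytic condition, and so is linearity.
\end{proof}

Part \ref{l:tri1} of the next lemma goes back to James \cite{James}, and
part \ref{l:tri2} is a simple relative of a theorem of Davis and Johnson
\cite{DJ}.

\begin{lemma}\label{l:tri}
\begin{enumerate}
\item\label{l:tri1} If $X$ is not reflexive, there are $y_n\in X$ with
$\|y_n\|\le1$ and a bounded sequence $(y_n^*)$ in $X^*$ such that
$\scal{y_m}{y_n^*}$ is $1$ for $m\ge n$ and $0$ for $m<n$.
\item\label{l:tri2} If $X$ is not quasi-reflexive, $J$ is countable and
$\delta_j>0$ for $j\in J$, there are $y_{j,n}\in X$ and $y_{j,n}^*\in X^*$
with $\|y_{j,n}\|\le\delta_j$ and $\sup_n\|y^*_{j,n}\|<\infty$ such that
$\scal{y_{j,m}}{y^*_{k,n}}$ is $1$ if $j=k$ and $m\geq n$, and $0$ otherwise.
\end{enumerate}
In both cases, each sequence of functionals tends to $0$ pointwise on the
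closed span of all the vectors.
\end{lemma}

\begin{proof}
In \ref{l:tri1}, let $J$ be a singleton. A biorthogonal system in $X^{**}/X$
gives $\zeta_j\in X^{**}$ and $\chi_j\in X^{***}$ with $\chi_j|_X=0$ and
$\chi_k(\zeta_j)=\delta_{jk}$. Enumerate $J\times\NN$ so that $(j,n)$ precedes
$(j,n+1)$. At step $(j,n)$, proceed as follows. If $n=1$, subtract from
$\zeta_j$ an element of $X$ so that $\zeta_j$ annihilates the finitely many
functionals already chosen; we then say that $j$ has been started. By Helly's
lemma, choose $y^*_{j,n}$ of norm at most $\|\chi_j\|+1$ that agrees with
$\chi_j$ on the earlier vectors and on $\zeta_k$ for every started $k$. Then
choose $y_{j,n}$ of norm at most $\|\zeta_j\|+1$ that agrees with $\zeta_j$ on
all functionals chosen so far.

At every stage $\zeta_j(y^*_{k,n})=\delta_{jk}$ for started $j$. Thus
$\scal{y_{j,m}}{y^*_{k,n}}$ is $\delta_{jk}$ if $(k,n)$ does not come after
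$(j,m)$, and is $0$ if it does. It remains to rescale each family. The last
assertion holds because each sequence of functionals is bounded and
eventually vanishes on each vector.
\end{proof}

For the next two lemmas, let $X$ be nonreflexive and take $(y_n)$, $(y_n^*)$
from Lemma~\ref{l:tri}\ref{l:tri1}. Let $D$ be the set of finite combinations
of the $y_n$ with nonnegative rational coefficients, and let $C$ be its norm
closure, a convex cone. Fix an injection $\nu\colon\Seq\to\NN$ with
$\nu(s^-)<\nu(s)$ for $s\ne\varnothing$; note that $\nu(s)>|s|$. Define
\[
x_s=\sum_{r\preceq s}2^{-|r|}y_{\nu(r)}\in D,\qquad
m_r=2^{|r|}\big(y^*_{\nu(r)}-y^*_{\nu(r)+1}\big).
\]
Then $\scal{x_s}{m_r}$ is $1$ if $r\preceq s$ and $0$ otherwise. For
$\beta\in\NN^\NN$, the norm limit $x_\beta=\lim_k x_{\beta|k}$ exists and
depends continuously on $\beta$. Let $K\subseteq C$ be the closed convex cone
generated by all the $x_s$. For $a\in K$ and $N\in\NN$, put
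\[
\lambda_r(a)=\scal{a}{m_r}-\sum_{n}\scal{a}{m_{r\cat n}},\qquad
u_{r,N}=m_r-\sum_{n:\ \nu(r\cat n)<N}m_{r\cat n}-2^{|r|+1}y_N^*.
\]

\begin{lemma}\label{l:cone}
\begin{enumerate}
\item\label{l:cone1} For $a\in K$ we have $\scal{a}{u_{r,N}}\le\lambda_r(a)$
and $\lim_N\scal{a}{u_{r,N}}=\lambda_r(a)$. The function $\lambda_r$ is
continuous and nonnegative on $K$, and $\lambda_r(x_s)=\delta_{rs}$.
\item\label{l:cone2} Let $T$ be a tree, and let $a\in K$ satisfy
$\scal{a}{m_s}=0$ for all $s\notin T$. If no branch of $T$ passes through
$r$, then $\scal{a}{m_r}=\sum_{s\succeq r}\lambda_s(a)$.
\item\label{l:cone3} If $T$ is a well-founded tree, there is a convex
$1$-Lipschitz function $f\colon X\to\left]0,+\infty\right[$ with
$f(x_s)\le2^{-|s|}$ for all $s\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:cone1}: For $a\in C$, the numbers $\scal{a}{y_n^*-y^*_{n+1}}$ are
nonnegative and their sum over $n\ge N$ is $\scal{a}{y_N^*}$, which tends to
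$0$. So the series defining $\lambda_r(a)$ converges, and
\[
\scal{a}{u_{r,N}}\le\lambda_r(a)\le\scal{a}{u_{r,N}}+2^{|r|+1}\scal{a}{y_N^*}.
\]
Hence $\lambda_r$ is both a supremum and an infimum of continuous functions,
and so it is continuous. Clearly $\lambda_r(x_s)=\delta_{rs}$. Nonnegativity
follows by additivity, positive homogeneity and continuity.

\ref{l:cone2}: If $r\notin T$, both sides vanish. Since
$\scal{a}{m_r}=\lambda_r(a)+\sum_n\scal{a}{m_{r\cat n}}$, the identity holds
at $r$ if it holds at all children of $r$. A failure at $r$ would therefore
produce a branch of $T$ through $r$.

\ref{l:cone3}: Let
\[
f(x)=\inf_t\Big(\Big\|x-\sum_s t_sx_s\Big\|+\sum_s t_s2^{-|s|}\Big),
\]
where $t$ ranges over the finitely supported probability vectors on $T$. Only
strict positivity needs proof. Suppose that $f(x)=0$, and let $(t^k)$ be a
minimizing sequence. Then $\sum_s t^k_sx_s\to x$, and $t_r^k\to0$ for each
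$r$. Thus $x\in K$, $\scal{x}{m_\varnothing}=1$, and $\scal{x}{m_s}=0$ for
$s\notin T$. By \ref{l:cone1}, $\lambda_r(x)=\lim_kt^k_r=0$ for all $r$. This
contradicts \ref{l:cone2} at $r=\varnothing$.
\end{proof}

The following lemma is the key step. It yields a maximally monotone operator
whose range stays away from $0$, although $(x,0)$ is almost monotonically
related to it whenever $x\in D$ and $f(x)$ is small.

\begin{lemma}\label{l:key}
Let $f\colon X\to\left]0,+\infty\right[$ be convex and $1$-Lipschitz. There is
a maximally monotone operator $A$ such that every $(a,a^*)\in A$ satisfies
\begin{equation}\label{e:key}
\|a^*\|\ge\tfrac3{16}\quad\text{and}\quad
\scal{a-x}{a^*}\ge-f(x)\big(2\|a-x\|+\|a^*\|+1\big),\quad\forall x\in D.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\min\{f,\frac1{32}\}$ and choose $g_x\in2h(x)\,\partial f(x)$ for
$x\in D$. Then $\|g_x\|\le2h(x)\le\frac1{16}$. The subgradient inequality
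gives, for $x,x'\in D$,
\begin{equation}\label{e:strong}
\scal{x-x'}{g_x-g_{x'}}\ge2\big(h(x)-h(x')\big)\big(f(x)-f(x')\big)
\ge2\big(h(x)-h(x')\big)^2.
\end{equation}
Let $(c_n)$ be a sequence in $D$ in which each element of $D$ occurs
infinitely often, and such that $c_n$ involves only vectors $y_k$ with
$k<2n$. Write $h_n=h(c_n)$ and $g_n=g_{c_n}$, and define
\[
v_n^*=\tfrac14y^*_{2n}+\tfrac34y^*_{2n+1},\qquad
p_n=\big(c_n+h_n^2y_{2n},\;g_n-v_n^*\big).
\]
The value $\scal{y_{2m}}{v_n^*}$ is $0$, $\frac14$ or $1$ according as $m<n$,
$m=n$ or $m>n$. Also $\scal{c_m}{v_n^*}\ge0$, with equality when $m\le n$.
Hence for $m>n$, by \eqref{e:strong},
\begin{align*}
q(p_m-p_n)&=\scal{c_m-c_n}{g_m-g_n}
+\scal{h_m^2y_{2m}-h_n^2y_{2n}}{g_m-g_n}\\
&\qquad+\scal{c_m}{v_n^*}+\tfrac34h_m^2-\tfrac14h_n^2\\
&\ge2(h_m-h_n)^2-\tfrac18(h_m^2+h_n^2)+\tfrac34h_m^2-\tfrac14h_n^2\\
&=\tfrac18\big(21h_m^2-32h_mh_n+13h_n^2\big)\ge0,
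\end{align*}
because $16^2<21\cdot13$.

Let $L=\sup_n\|g_n-v_n^*\|$. Every $c\in C$ satisfies
$\|c\|\le\scal{c}{y_1^*}$. So if $p_n=(c,c^*)$ and $c^\circ\in C^\circ$, then
$\scal{c}{c^*-c^\circ+Ly_1^*}\ge0$. Therefore
\[
\{p_n\mid n\in\NN\}\cup\big(\{0\}\times(C^\circ-Ly_1^*)\big)
\]
is monotone. Let $A$ be any maximally monotone extension of it, and let
$(a,a^*)\in A$. Since $\scal{a}{a^*+Ly_1^*-c^\circ}\ge0$ for all $c^\circ$ in
the cone $C^\circ$, the bipolar theorem gives $a\in C$. Fix $x\in D$. Whenever
$c_n=x$, monotonicity against $p_n$ gives
\[
0\le\scal{a-x}{a^*-g_x}+\scal{a-x}{v_n^*}
-h(x)^2\scal{y_{2n}}{a^*-g_x}-\tfrac14h(x)^2 .
\]
As $\scal{a-x}{v_n^*}\to0$, we obtain
\begin{equation}\label{e:virtual}
\tfrac14h(x)^2\le\scal{a-x}{a^*-g_x}+h(x)^2\|a^*-g_x\|,\quad\forall x\in D.
\end{equation}
Since $\|g_x\|\le2f(x)$, $\|g_x\|\le1$ and $h^2\le f$, this implies the second
part of \eqref{e:key}. Now let $x\to a$ in \eqref{e:virtual}. As $h(a)>0$, we
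get $\frac14\le\|a^*\|+\frac1{16}$, which is the first part.
\end{proof}

\begin{lemma}\label{l:ker}
Let $E$ be a separable quasi-reflexive Banach space. The map
$(f_k)\mapsto\bigcap_k\ker f_k$ is Borel from $(E^*)^\NN$ to the Effros space
of norm closed subsets of $E$.
\end{lemma}

\begin{proof}
Let $N=\bigcap_k\ker f_k$. Let $p(e)$ be the supremum of $|f(e)|$ over the
rational combinations $f$ of the $f_k$ with $\|f\|<1$. This is a Borel
function of $((f_k),e)$. The quotient $E/N$ is quasi-reflexive, so
Fact~\ref{f:pet} gives $c>0$ with $c\dist(\cdot,N)\le p\le\dist(\cdot,N)$.
Hence, for a countable dense set $E_0\subseteq E$,
\[
\dist(e,N)=\sup_{m\in\NN}\ \inf_{e'\in E_0}\big(\|e-e'\|+m\,p(e')\big).
\]
Indeed, each infimum is at most $\dist(e,N)$, with equality once $mc\ge1$. So
$\dist(e,N)$ is a Borel function of $(f_k)$ for every $e$, as required.
\end{proof}

\section{Main results}\label{s:main}

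\begin{theorem}\label{t:main}
For a separable Banach space $X$, the following statements are equivalent.
\begin{enumerate}
\item\label{m:1} $X$ is reflexive.
\item\label{m:2} $\Max$ is Borel.
\item\label{m:3} $\Max$ is analytic.
\item\label{m:4} There is a Borel map $F\mapsto\widehat F$ from $\Mon$ to
$\FF$ such that $\widehat F$ is always a maximally monotone extension of $F$.
\item\label{m:5} There is a Borel function
$R\colon\Mon\times Z\to\left]-\infty,+\infty\right]$ such that
$\{z\mid R(F,z)=q(z)\}$ is always a maximally monotone extension of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
``\ref{m:1}$\Rightarrow$\ref{m:5}'': We use the functions of
Fact~\ref{f:BW}. The supremum defining $\varphi_F(z)$ may be taken over the
points $\pi_k(F)$, so $\varphi_F(z)$ is Borel in $(F,z)$. The set
$\{(F,z)\mid\psi_F(z)>\alpha\}$ is the union of the projections of the Borel
sets
\[
\{(F,z,z')\mid z\cdot z'-\varphi_F(z')\ge\alpha+\tfrac1n\},\qquad n\in\NN,
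\]
whose sections in $z'$ are weakly closed. By Fact~\ref{f:dst}\ref{f:AK},
$\psi_F(z)$ is Borel in $(F,z)$. The same argument, applied to
$\{(F,z)\mid R_F(z)<\alpha\}$, shows that $R(F,z)=R_F(z)$ is Borel.

``\ref{m:1}$\Rightarrow$\ref{m:4}'': Let
$\widehat F=\{z\mid R_F(z)=q(z)\}$, and let $d$ range over a countable norm
dense subset of $Z$. We have
\[
\{z\in\widehat F\mid\rho(z-d)=0\}
=\{z\mid R_F(z)-z\cdot d+q(d)+\tfrac12\|z-d\|^2\le0\}.
\]
This set is weakly closed, and it is nonempty by Fact~\ref{f:minty}.
Fact~\ref{f:dst}\ref{f:AK} lets us choose a point $z_d$ in it as a Borel
function of $F$. For $z\in\widehat F$, the inequality $q(z_d-z)\ge0$ gives
\begin{equation}\label{e:bound}
\tfrac12\|z_d-d\|^2=-q(z_d-d)\le\|z_d-d\|\,\|z-d\|+\tfrac12\|z-d\|^2 ,
\end{equation}
whence $\|z_d-z\|\le4\|z-d\|$. So the points $z_d$ are dense in $\widehat F$,
and $F\mapsto\widehat F$ is Borel.

``\ref{m:4}$\Rightarrow$\ref{m:2}'': We have
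$\Max=\{F\in\Mon\mid\widehat F=F\}$.

``\ref{m:2}$\Rightarrow$\ref{m:3}'': Borel sets are analytic.

``\ref{m:3}$\Rightarrow$\ref{m:1}'': Suppose that $X$ is not reflexive. For a
tree $T$, let $W_T$ be the $\tau$-closed set of all $(a,a^*)\in Z$ with
\[
\|a^*\|\ge\tfrac3{16}\quad\text{and}\quad
\scal{a-x_s}{a^*}\ge-2^{-|s|}\big(2\|a-x_s\|+\|a^*\|+1\big),\quad\forall s\in T.
\]
If $T$ is well-founded, Lemmas~\ref{l:cone}\ref{l:cone3} and~\ref{l:key} give
a maximally monotone operator contained in $W_T$. If $T$ has a branch $\beta$,
we take $s=\beta|k$ and let $k\to\infty$ to see that $(x_\beta,0)$ is
monotonically related to $W_T$. As $(x_\beta,0)\notin W_T$, no maximally
monotone operator is then contained in $W_T$. Thus
\[
T\text{ is well-founded}\quad\Leftrightarrow\quad
(\exists F\in\Max)\ (\forall k\in\NN)\quad\pi_k(F)\in W_T .
\]
The relation $z\in W_T$ is closed in $(T,z)$. If $\Max$ were analytic, the set
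of well-founded trees would be analytic, contrary to
Fact~\ref{f:dst}\ref{f:WF}.

``\ref{m:5}$\Rightarrow$\ref{m:1}'': Suppose that $X$ is not reflexive. We
construct monotone operators whose maximal extensions must choose between two
incompatible kinds of points. For $i\in\{1,2\}$, write $i'=3-i$, and let $m^i$
be the functional $m_r$ for the one-term sequence $r=(i)$. For $s\succeq(i)$
and $N>\nu(s)$, put
\[
S(s)=\{r\succeq(i')\mid\nu(r)<|s|\},\qquad
g_{s,N}=\sum_{r\in S(s)}u_{r,N},\qquad
p_{s,N}=\big(x_s,\;2g_{s,N}-m^{i'}\big).
\]
We have $\scal{x_s}{g_{s,N}}=\scal{x_s}{m^{i'}}=0$, so $q(p_{s,N})=0$. By
Lemma~\ref{l:cone}\ref{l:cone1}, $\scal{x_t}{g_{s,N}}$ is at most $1$ if
$t\in S(s)$, and at most $0$ otherwise. Consider two points $p_{s,N}$ and
$p_{t,N'}$. If $s$ and $t$ have the same first term, then
\[
q(p_{s,N}-p_{t,N'})=-2\scal{x_t}{g_{s,N}}-2\scal{x_s}{g_{t,N'}}\ge0 .
\]
If not, then
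\[
q(p_{s,N}-p_{t,N'})=2-2\scal{x_t}{g_{s,N}}-2\scal{x_s}{g_{t,N'}}\ge0 ,
\]
because $t\in S(s)$ implies $|t|<|s|$, so that $t\in S(s)$ and $s\in S(t)$
cannot both hold.

For a tree $T$, let $F_T$ be the $\tau$-closure of
\[
\{p_{s,N}\mid s\in T\}\ \cup\ \big(\{0\}\times K^\circ\big)\ \cup\
\bigcup_{r\notin T}\big(\{0\}\times\RR m_r\big),
\]
where the first set includes all the points $p_{s,N}$ defined above with
$s\in T$. Since $q(p_{s,N})=0$, $x_s\in K$, and $\scal{x_s}{m_r}=0$ for
$s\in T$ and $r\notin T$, the set $F_T$ is monotone. The map $T\mapsto F_T$ is
Borel, because the displayed set is a countable union of fixed sets, the
presence of each depending on at most one coordinate of $T$.

We claim that \emph{if $T$ has a branch $\beta$ through $(i)$ and no branch
through $(i')$, then every maximally monotone extension $A$ of $F_T$ contains
$(x_\beta,m^{i'})$.} Let $(a,a^*)\in A$. Monotonicity against the points with
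first component $0$ gives $a\in K$ and $\scal{a}{m_r}=0$ for $r\notin T$. For
$s=\beta|k$, monotonicity against $p_{s,N}$ gives
\[
0\le\scal{a-x_s}{a^*}-2\scal{a}{g_{s,N}}+\scal{a}{m^{i'}} .
\]
Let $N\to\infty$ and then $k\to\infty$. By Lemma~\ref{l:cone}, the iterated
limit of $\scal{a}{g_{s,N}}$ is
$\sum_{r\succeq(i')}\lambda_r(a)=\scal{a}{m^{i'}}$. Therefore
\[
0\le\scal{a-x_\beta}{a^*}-\scal{a}{m^{i'}}=\scal{a-x_\beta}{a^*-m^{i'}},
\]
and the claim follows from the maximality of $A$.

By Fact~\ref{f:dst}\ref{f:WF}, there are disjoint coanalytic subsets
$U_1,U_2$ of a Polish space that no Borel set separates, and Borel maps $T_i$
such that the tree $T_i(\omega)$ is well-founded exactly when
$\omega\in U_i$. Let $T(\omega)$ be the tree consisting of $\varnothing$ and
the sequences $(i)\cat s$ with $i\in\{1,2\}$ and $s\in T_i(\omega)$. Assume
that $R$ is as in \ref{m:5}, and put
$A_\omega=\{z\mid R(F_{T(\omega)},z)=q(z)\}$. The sets
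\[
V_i=\{\omega\mid(x_\beta,m^{i'})\in A_\omega
\text{ for some }\beta\in\NN^\NN\text{ starting with }i\}
\]
are analytic. They are disjoint, since
$\scal{x_\beta-x_\gamma}{m^2-m^1}=-2$ whenever $\beta$ starts with $1$ and
$\gamma$ starts with $2$. By the claim, $U_2\subseteq V_1$ and
$U_1\subseteq V_2$. Fact~\ref{f:dst}\ref{f:sep} now separates $U_1$ from $U_2$
by a Borel set, a contradiction.
\end{proof}

\begin{theorem}\label{t:lin}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item\label{n:1} If $X$ is quasi-reflexive, then $\Lin$ is Borel.
\item\label{n:2} If $X$ is not quasi-reflexive, there is a Borel map
$T\mapsto A_T$ from trees to $\tau$-closed monotone linear relations such that
$A_T$ is maximally monotone exactly when $T$ is well-founded. Consequently,
$\Lin$ and $\Max$ are complete coanalytic.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{n:1}: The space $E=Z\times\ell^2$ is separable and quasi-reflexive.
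Consider sequences $(z_k)$ in $Z$ and $(h_k)$ in $\ell^2$ such that
\begin{equation}\label{e:gram}
z_j\cdot z_k=2(h_j\mid h_k),\quad\forall j,k\in\NN.
\end{equation}
Let $A$ be the norm closed span of the $z_k$. Then $z_k\mapsto h_k$ extends to
a bounded linear map $\iota\colon A\to\ell^2$ with $q(z)=\|\iota z\|^2$, so
$A$ is monotone. Every norm closed monotone linear relation arises in this
way, because $q$ is a nonnegative quadratic form on it. Define
\[
Q(z,h)=q(z)-\|h\|^2,\qquad
N=\{(z,h)\in E\mid z\cdot z_k=2(h\mid h_k),\ \forall k\}.
\]

A point $z$ is monotonically related to $A$ if and only if $(z,h)\in N$ and
$Q(z,h)\geq0$ for some $h$. Indeed, for such an $h$ and $z'\in A$, we have
$q(z-z')=Q(z,h)+\|h-\iota z'\|^2\ge0$. Conversely, if $z$ is monotonically
related to $A$, then $q(z)\geq0$ and
$|z\cdot z'|\le2\sqrt{q(z)}\,\|\iota z'\|$ for $z'\in A$, and the Riesz
representation theorem supplies $h$. Moreover, if $z\in A$ and $(z,h)\in N$,
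then $h-\iota z$ is orthogonal to $\iota A$, so $Q(z,h)\le0$. Hence $A$ is
maximal if and only if
\begin{itemize}
\item[(a)] $Q\le0$ on $N$, and
\item[(b)] $z\in A$ whenever $(z,h)\in N_0:=\{e\in N\mid Q(e)=0\}$.
\end{itemize}

By Lemma~\ref{l:ker} and Fact~\ref{f:dst}\ref{f:sel}, $N$ has a dense sequence
$(n_k)$ that is a Borel function of the data. Thus (a) is a Borel condition.
Under (a), the Cauchy-Schwarz inequality shows that $N_0$ consists of the
points of $N$ that are $Q$-orthogonal to every $n_k$. Lemma~\ref{l:ker} then
gives a Borel dense sequence in $N_0$, on which (b) can be tested. So the
pairs of sequences that satisfy \eqref{e:gram} and have $A$ maximal form a
Borel set. Its image under the Borel map that takes the $\tau$-closure of the
rational span of $(z_k)$ is $\Lin$. Hence $\Lin$ is analytic, and it is Borel
by Lemma~\ref{l:polish} and Fact~\ref{f:dst}\ref{f:sep}.

\ref{n:2}: We divide the proof into five steps.

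\emph{Step 1: a biorthogonal system for each tree.}
Apply Lemma~\ref{l:tri}\ref{l:tri2} with three families for each $r\in\Seq$,
denoted $(y_{r,n},y^*_{r,n})$, $(v_{r,n},v^*_{r,n})$ and
$(w_{r,n},w^*_{r,n})$, in which all vectors have norm at most $2^{-|r|-1}$.
Let $Y$ be the closed span of all these vectors. From now on, $s$ ranges over
$\Seq\setminus\{\varnothing\}$. Put
\[
e_{r\cat n}=y_{r,n},\qquad e^*_{r\cat n}=y^*_{r,n}-y^*_{r,n+1},\qquad
h_r^*=y^*_{r,1}.
\]
Then $(e_s,e_s^*)$ is biorthogonal, $\|e_s\|\le2^{-|s|}$, and
\begin{equation}\label{e:children}
\scal{a}{h_r^*}=\sum_n\scal{a}{e^*_{r\cat n}},\quad\forall a\in Y.
\end{equation}
For a tree $T$, define
\[
x_s^T=\begin{cases}\sum_{\varnothing\ne r\preceq s}e_r,&\text{if }s^-\in T;\\
e_s,&\text{otherwise,}\end{cases}
\qquad
u_s^T=\begin{cases}e_s^*-h_s^*,&\text{if }s\in T;\\
e_s^*,&\text{otherwise.}\end{cases}
\]
Since $\scal{e_s}{h_r^*}$ is $1$ for $r=s^-$ and $0$ otherwise, the system
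$(x_s^T,u_s^T)$ is biorthogonal. Also $\|x_s^T\|\le1$, and the $x_s^T$ have
the same linear span as the $e_s$. For the tree $O=\{\varnothing\}$ we recover
$(e_s,e_s^*)$. Fix $\eps_s>0$ with
$\sum_s\eps_s(1+\|e_s^*\|+\|h_s^*\|)\le1$.

\emph{Step 2: a skew relation.}
Let $M_T$ be the linear span of $\{0\}\times Y^\perp$ and the points
\[
p_{s,n}=\big(x_s^T+\eps_sv_{s,n},\ \eps_s^{-1}w^*_{s,n+1}\big),\qquad
p'_{s,n}=\big(\eps_sw_{s,n},\ \eps_s^{-1}v^*_{s,n}-u_s^T\big).
\]
We have
\[
p_{s,m}\cdot p'_{s,n}
=\scal{v_{s,m}}{v^*_{s,n}}+\scal{w_{s,n}}{w^*_{s,m+1}}-1=0,
\]
since exactly one of $m\ge n$ and $n\geq m+1$ holds. All other products of
generators vanish term by term. So $M_T$ is skew, and every point
monotonically related to $M_T$ lies in
$N_T=\{z\mid z\cdot z'=0,\ \forall z'\in M_T\}$.

Call $\xi_s=\scal{x_s^T}{a^*}$ and $\eta_s=\scal{a}{u_s^T}$ the
\emph{$T$-coordinates} of $(a,a^*)$. Then $(a,a^*)\in N_T$ if and only if
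$a\in Y$ and, for all $s$ and $n$,
\begin{equation}\label{e:N}
-\xi_s=\eps_s\scal{v_{s,n}}{a^*}+\eps_s^{-1}\scal{a}{w^*_{s,n+1}},\qquad
\eta_s=\eps_s\scal{w_{s,n}}{a^*}+\eps_s^{-1}\scal{a}{v^*_{s,n}}.
\end{equation}
Letting $n\to\infty$, we find that on $N_T$
\begin{equation}\label{e:small}
|\xi_s|\le\eps_s\|a^*\|\quad\text{and}\quad|\eta_s|\le\eps_s\|a^*\|.
\end{equation}
This makes all the series below absolutely convergent.

\emph{Step 3: the relations $A_T$.}
Let $z\in N_O$ have $O$-coordinates $\xi_s,\eta_s$, and write
\begin{equation}\label{e:split}
z=\Big(a_0+\sum_s\eta_se_s,\ a_0^*+\sum_s\xi_se_s^*\Big).
\end{equation}
Then $a_0^*$ annihilates every $e_s$. Also $a_0\in Y$ is annihilated by every
$e_s^*$, and hence by every $h_r^*$, in view of \eqref{e:children}. Define the
linear map
\begin{equation}\label{e:Psi}
\Psi_Tz=\Big(a_0+\sum_s\eta_sx_s^T,\ a_0^*+\sum_s\xi_su_s^T\Big).
\end{equation}
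The $T$-coordinates of $\Psi_Tz$ are $\xi_s,\eta_s$, and the right-hand sides
of \eqref{e:N} are the same for $z$ and $\Psi_Tz$. Thus $\Psi_Tz\in N_T$.
Furthermore,
\[
q(\Psi_Tz)=\scal{a_0}{a_0^*}+\sum_s\eta_s\xi_s=q(z),
\qquad\Psi_T(M_O)=M_T .
\]
By Zorn's lemma, fix a maximal monotone linear subspace $A_O\supseteq M_O$. It
is a maximally monotone operator, because $A_O+\RR z$ is monotone whenever $z$
is monotonically related to $A_O$. By Step~2, $A_O\subseteq N_O$. We put
$A_T=\Psi_T(A_O)$. This is a monotone linear relation with
$M_T\subseteq A_T\subseteq N_T$.

\emph{Step 4: $A_T$ is maximal exactly when $T$ is well-founded.}
Let $T$ be well-founded, and let $(a,a^*)\in N_T$ have $T$-coordinates
$\xi_s,\eta_s$. Put $a_0=a-\sum_s\eta_sx_s^T$ and
$a_0^*=a^*-\sum_s\xi_su_s^T$. Then $a_0^*$ annihilates all $x_s^T$, hence all
$e_s$. Also $\scal{a_0}{u_s^T}=0$ for all $s$. So if $\scal{a_0}{e_s^*}\ne0$,
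then $s\in T$ and, by \eqref{e:children}, $\scal{a_0}{e^*_{s\cat n}}\ne0$ for
some $n$. As $T$ has no branch, $\scal{a_0}{e_s^*}=0$ for all $s$. Thus
\eqref{e:split} defines a point $z\in N_O$ with $\Psi_Tz=(a,a^*)$. We have
shown that $\Psi_T(N_O)=N_T$. A point monotonically related to $A_T$ is
therefore of the form $\Psi_Tz$. Since $\Psi_T$ is linear and preserves $q$,
the point $z$ is monotonically related to $A_O$, so $z\in A_O$. Hence $A_T$ is
maximal.

Now let $\beta$ be a branch of $T$, and put
$x=\sum_{k\geq1}e_{\beta|k}=\lim_kx^T_{\beta|k}$. By \eqref{e:small},
$\scal{x}{a^*}=0$ for all $(a,a^*)\in A_T$, so $(x,0)$ is monotonically
related to $A_T$. By \eqref{e:Psi} and \eqref{e:small}, every
$(a,a^*)\in A_T$ satisfies
$|\scal{a}{h^*_\varnothing}|\le\sum_s|\eta_s|\le\|a^*\|$. But
$\scal{x}{h^*_\varnothing}=1$. So $(x,0)\notin A_T$, and $A_T$ is not maximal.

\emph{Step 5: $A_T$ is $\tau$-closed and depends on $T$ in a Borel way.}
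We have
\begin{equation}\label{e:corr}
\Psi_Tz-z=\Big(\sum_s\eta_s(x_s^T-e_s),\ -\sum_{s\in T}\xi_sh_s^*\Big).
\end{equation}
Let $z_k\in A_O$. If either $(z_k)$ or $(\Psi_Tz_k)$ is bounded and
norm$\times$weak$^*$ convergent, then the coordinates converge, and by
\eqref{e:small} and dominated convergence $\Psi_Tz_k-z_k$ converges in norm.
In particular, if $\Psi_Tz_k\to z'$ in $\tau$, then $(z_k)$ converges
boundedly in norm$\times$weak$^*$ to some $z$. Then $z\in A_O$ by maximality,
and $z'=\Psi_Tz$. Thus $A_T$ is $\tau$-closed.

Let $H$ be the norm closed span of the $h_r^*$. Let $\tau'$ be the topology on
$Z$ generated by $\tau$ and the functions $(a,a^*)\mapsto\|a^*+c^*\|$ with
$c^*\in H$. A countable dense set of $c^*$ generates the same topology, so
$\tau'$ is separable and metrizable. By the previous paragraph and
\eqref{e:corr}, each $\Psi_T$ is continuous from $(A_O,\tau')$ to $(Z,\tau)$.
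Fix a $\tau'$-dense sequence $(z_k)$ in $A_O$. Then $(\Psi_Tz_k)$ is
$\tau$-dense in $A_T$ for every $T$. For each $k$, the map
$T\mapsto\Psi_Tz_k$ is norm continuous, as the series in \eqref{e:corr}
converge uniformly in $T$. Hence $T\mapsto A_T$ is Borel. The final assertion
follows from Lemma~\ref{l:polish} and Fact~\ref{f:dst}\ref{f:WF}.
\end{proof}

\begin{remark}
We comment on the scope of the theorems and on the origin of the ideas.
\begin{enumerate}
\item By Theorem~\ref{t:main}, every analytic sufficient condition for
maximality on a separable nonreflexive space misses some maximally monotone
operator. The same is true of any family generated from an analytic family by
countably many Borel calculus rules that preserve maximality.
\item Type (D) is such a condition when $X^*$ is separable. Indeed, the
estimate \eqref{e:bound} bounds the approximate minimizers of $\rho(\cdot-d)$
on a monotone set, so the approximate form of \eqref{e:minty} needs to be
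tested only for $d$ in a countable dense set.
\item On the James space, $\Lin$ is Borel and $\Max$ is not. On $c_0$,
$\ell^1$, $C[0,1]$ and $L^1[0,1]$, both are complete coanalytic. We have not
decided whether $\Max$ is complete when $X$ is quasi-reflexive but not
reflexive.
\item The theorems do not exclude criteria that quantify universally over
uncountably many points, as the definition of maximality does. They show that
such a quantifier cannot be removed.
\item Placing trees in a triangular system, as in Lemma~\ref{l:cone}, is in
the spirit of Kaufman's theorem on non-Borel sets of norm attaining
functionals \cite{Kauf} and of Ostrovskii's work on transfinite weak$^*$
derived sets \cite{Os1,Os2}. The cancellation in Step~2 above is the pattern
of Gossez's operator \cite{Go72}. The closest result on monotone operators
known to us is \cite[Theorem~1]{Yang}, in which the maximality of a particular
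graph is equivalent to the unsolvability of a system of equations in $X^*$.
\end{enumerate}
\end{remark}

Our last item is a concrete family on $c_0$ in which the source of the
difficulty can be seen directly. For a single $\alpha\notin c_0$ it reduces to
the operator of \cite[Example~4.1]{BBWY4}; related block maps appear in
\cite{Yang}.

\begin{example}
Let $X=c_0$. For $\alpha$ in the unit ball of $\ell^\infty$, define
$B_\alpha\colon\ell^1\to c_0$ by
$(B_\alpha x^*)_n=\alpha_n^2x^*_n+2\sum_{i>n}\alpha_n\alpha_ix_i^*$, so that
$\scal{B_\alpha x^*}{x^*}=\scal{\alpha}{x^*}^2$. Any norm closed subspace $V$
of $\ell^1$ can be written as $\bigcap_j\ker\alpha^j$ for a sequence
$(\alpha^j)$ in that ball. Put
\[
B=\sum_j2^{-j}B_{\alpha^j},\qquad A=\{(-Bv^*,v^*)\mid v^*\in V\}.
\]
Then $A$ is skew. By polarization,
$(x,x^*)\cdot(-Bv^*,v^*)=\scal{x+Bx^*}{v^*}$ for $v^*\in V$. If $V$ separates
the points of $c_0$, then a point $(x,x^*)$ monotonically related to $A$
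satisfies $x=-Bx^*$ and
\[
0\le\scal{x}{x^*}=-\sum_j2^{-j}\scal{\alpha^j}{x^*}^2,
\]
so it lies in $A$. If instead $V$ annihilates some $x\ne0$, then $(x,0)$ is
monotonically related to $A$ and does not lie in $A$. Therefore $A$ is
maximally monotone if and only if $V$ is weak$^*$ dense in $\ell^1$. The
passage from a subspace of $\ell^1$ to its weak$^*$ closure can require
sequential closures of arbitrarily high countable order \cite{Os1}.
\end{example}

\end{document}
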